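\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boxb}{\Box_b}
\newcommand{\dbb}{\bar\partial_b}
\newcommand{\opL}{\mathfrak{L}}
\newcommand{\sloc}{\mathrm{sloc}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vol}{\mathfrak{v}}

\begin{document}

\title[The Kohn Laplacian on complex ellipsoids]{A sharp multiplier theorem for the Kohn Laplacian on complex ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\boxb$ be the Kohn Laplacian on $(0,q)$-forms on the ellipsoid $|z_1|^{2m_1}+\dots+|z_n|^{2m_n}=1$ in $\C^n$. For the sphere, a multiplier theorem of Mihlin--H\"ormander type with the sharp smoothness condition $s>(2n-1)/2$ is due to Casarino, Cowling, Martini and Sikora ($0<q<n-1$) and to Martini ($q=0,n-1$). We prove that the $L^p$ bounds, $1<p<\infty$, hold under the same condition on every ellipsoid and in every degree, even though the eigenvalues of the Levi form need not be comparable. We also show that, for $n\geq3$ and $q=0,n-1$, the weak type $(1,1)$ endpoint holds only on the sphere.
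\end{abstract}

\maketitle

\section{Introduction}

Consider a nonnegative self-adjoint operator $\opL$ on the $L^2$-sections of a hermitian vector bundle over a $d$-manifold. Every bounded Borel function $F$ defines an $L^2$-bounded operator $F(\opL)$. A theorem of Mihlin--H\"ormander type asserts that $F(\opL)$ is bounded on $L^p$ as well, provided that
\[
\|F\|_{L^2_{s,\sloc}}=\sup_{t\geq0}\|F(t\,\cdot)\,\chi\|_{L^2_s(\R)}
\]
is finite for a large enough $s$. Here $\chi\in C_c^\infty((0,\infty))$ is nonzero, and $F$ is taken to be continuous on $(0,\infty)$. For the Euclidean Laplacian the sharp condition is $s>d/2$.

As in \cite{Ma}, let $\varsigma(\opL)$ be the infimum of the $s$ for which $\|F\|_{L^2_{s,\sloc}}$ controls the $L^2$ and weak type $(1,1)$ norms of $F(\opL)$. Let $\varsigma_-(\opL)$ be the infimum of the $s$ for which the analogous norm $\|F\|_{L^\infty_{s,\sloc}}$ controls the $L^p$ norm of $F(\opL)$ for each $p\in(1,\infty)$. Our starting point is the following result on the Kohn Laplacian.

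\begin{thm}[\cite{CCMS,Ma}]\label{thm:sphere}
On the unit sphere in $\C^n$, $n\geq 2$, the Kohn Laplacian on $(0,q)$-forms satisfies $\varsigma(\boxb)=\varsigma_-(\boxb)=(2n-1)/2$ for $0\leq q\leq n-1$.
\end{thm}

The degrees $q=0$ and $q=n-1$ are the content of the main theorem of \cite{Ma}. That paper also proves that $\varsigma_-(\boxb)\geq(2n-1)/2$ on every non-Levi-flat CR manifold of hypersurface type and dimension $2n-1$ \cite[Theorem 1.4]{Ma}. One would like to know where else this lower bound is attained. For sub-Laplacians, half the topological dimension is the right threshold on Heisenberg groups \cite{He93,MS}, on complex spheres \cite{CKS} and on the Engel group \cite{HY}, but not on all two-step groups \cite{Ya}.

On weakly pseudoconvex manifolds of finite type, Street \cite{St} obtained $L^p$ bounds for $F(\boxb)$ when $s>(Q+1)/2$. The homogeneous dimension $Q$ grows with the type. His result concerns $\C^2$, with a local version in higher dimension under a comparability condition on the Levi eigenvalues. See \cite{Zh} for maximally subelliptic operators, and \cite{CCHL} for products of three-dimensional models.

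For $n\geq3$ the comparability condition already fails on the complex ellipsoids
\[
M=\{z\in\C^n : |z_1|^{2m_1}+\dots+|z_n|^{2m_n}=1\},\qquad m_1,\dots,m_n\in\{1,2,\dots\}.
\]
These are locally CR-equivalent to decoupled boundaries, on which the fundamental solutions of $\boxb$ are in general not singular integrals of the standard kind \cite{NS}. We know of no multiplier theorem for them, with any order of smoothness. We show that they have the same threshold as the sphere.

Fix a hermitian metric on $T^{0,1}M$ and a smooth positive measure on $M$, both invariant under the rotations $z_j\mapsto e^{it_j}z_j$. Those induced by $\C^n$ are an example.

\begin{thm}\label{thm:main}
Let $n\geq2$, and let $\boxb$ be the Kohn Laplacian on $(0,q)$-forms on a complex ellipsoid in $\C^n$, where $0\leq q\leq n-1$. If $s>(2n-1)/2$ and $1<p<\infty$, then
\[
\|F(\boxb)\|_{L^p\to L^p}\leq C_{p,s}\,\|F\|_{L^2_{s,\sloc}}.
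\]
\end{thm}

Together with the lower bound just quoted, this gives $\varsigma_-(\boxb)=(2n-1)/2$ for all exponents $m_1,\dots,m_n$. In particular the Bochner--Riesz means of order greater than $n-1$ are uniformly bounded on $L^p$ for $1<p<\infty$.

Theorem \ref{thm:main} contains no weak type $(1,1)$ estimate, and this cannot be remedied.

\begin{thm}\label{thm:weak}
Suppose that $n\geq3$ and that $M$ is not the sphere. Let $\nu$ be the minimum of $n-2$ and $\#\{j:m_j>1\}$. If $q\leq\nu$ or $q\geq n-1-\nu$, then $\varsigma(\boxb)=\infty$.
\end{thm}

Thus, for $n\geq3$ and $q\in\{0,n-1\}$, the $L^p$ part of the main theorem of \cite{Ma} extends to all ellipsoids, whereas its weak type part singles out the sphere. We do not discuss the weak type in the cases left out of Theorem \ref{thm:weak}, nor the limiting order $s=(2n-1)/2$.

In place of Calder\'on--Zygmund theory we use a two-parameter decomposition, according to the size $\lambda$ of $\sqrt{\boxb}$ and the size $\tau$ of a transversal rotation. The use of a second commuting operator goes back to \cite{Ma}, and the multi-parameter point of view to \cite{NS}. Section \ref{s:basic} derives local regularity from the Morrey--Kohn--H\"ormander inequality and an uncertainty principle, in the spirit of the Bergman kernel estimates of \cite{Ch,DA}. In Section \ref{s:momentum}, conservation of angular momentum confines the kernels to thin annuli; this plays the role of the weighted Plancherel estimates of \cite{He93,CKS,CCMS}. In Section \ref{s:local} we localize the kernels in the other directions, using CR functions as weights. Their commutators with $\dbb+\dbb^*$ are contractions, and these can be controlled without maximal hypoellipticity. Section \ref{s:LP} puts the pieces together, and Section \ref{s:weak} proves Theorem \ref{thm:weak}.

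\smallskip

We put $d=2n-1$ and $m=\max_j m_j$. Unlabelled norms are $L^2$ norms. The letters $c,C$ denote positive constants that may vary. We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ if both inequalities hold.

\section{Torus action and the basic estimate}\label{s:basic}

Let $D=\dbb+\dbb^*$ act on forms of all degrees, so that $\boxb=D^2$. Let $T_j$ be the Lie derivative along the rotation of $z_j$, and set $T=\sum_jT_j/m_j$ and $\pi_j=|z_j|^{2m_j}$. The $T_j$ commute with $D$. A form has \emph{momentum} $\ell$ if $T_jf=i\ell_jf$ for all $j$. In that case $Tf=i\sigma f$, where $\sigma=\sum_j\ell_j/m_j$.

The $k$th \emph{chart} is the region where $|z_k|$ exceeds a small constant; we enlarge or shrink it slightly whenever cutoffs are needed. We write the formulas for $k=n$. The functions
\[
\zeta_j=z_jz_n^{-m_n/m_j}\quad(j<n),\qquad w=m_n\arg z_n
\]
are coordinates on a covering of the chart, with $T=\partial_w$ and $|\zeta_j|\sim|z_j|$. Put
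\[
\phi=\tfrac12\log\Bigl(1+\sum_{j<n}|\zeta_j|^{2m_j}\Bigr),\qquad Z_j=\partial_{\zeta_j}+i\phi_j\partial_w,
\]
where subscripts on $\phi$ denote derivatives. The commuting fields $\bar Z_j$ span $T^{0,1}M$, and $[Z_j,\bar Z_k]=-2i\phi_{j\bar k}T$. On functions,
\begin{equation}\label{eq:V}
V_j:=T_j-m_j\pi_jT=i(\zeta_jZ_j-\bar\zeta_j\bar Z_j)\qquad(j<n).
\end{equation}

Let $e_j$ be exterior multiplication by $\dbb\bar\zeta_j$, and let $\iota_j=e_j^*$. We use the frame that is dual, with respect to the metric, to the exterior products of the $\dbb\bar\zeta_j$, and vector fields act on the components. In this frame the $\iota_j$ are constant matrices, and
\begin{equation}\label{eq:D}
D=\sum_{j<n}D_j+b,\qquad D_j=e_j\bar Z_j-\iota_jZ_j,
\end{equation}
where $e_j$ and $b$ are smooth functions of $\zeta$. The components of a form of momentum $\ell$ are eigenfunctions of $-i\partial_{\arg\zeta_j}$ with eigenvalues $\ell_j+O(1)$.

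Fix $1\leq\lambda\leq\tau$, and define functions on $M$ by
\[
\mu_j=\tau^{1/(2m_j)}+\tau^{1/2}|z_j|^{m_j-1},\qquad\delta_j=(\lambda+\mu_j)^{-1}\qquad(1\leq j\leq n).
\]
Note that $1/\delta_j\lesssim\lambda+\tau^{1/2}$, with comparability in the $j$th chart. Moreover, for $\kappa\geq1$,
\begin{equation}\label{eq:slow}
\mu_j(x)\lesssim\kappa^m\mu_j(x')\qquad\text{if }|x_j|\lesssim|x_j'|+\kappa\tau^{-1/(2m_j)}.
\end{equation}
We have
\begin{equation}\label{eq:phi}
(\phi_{j\bar k})\sim\operatorname{diag}(|z_j|^{2m_j-2}),\qquad\tau|\partial^\alpha\phi|\lesssim\mu^\alpha\quad(|\alpha|\geq2),
\end{equation}
where $\alpha_j$ counts the derivatives in both $\zeta_j$ and $\bar\zeta_j$. Indeed, $\phi$ is the Fubini--Study potential in the variables $\zeta_j^{m_j}$, and its first derivative in the $j$th of them is $O(|z_j|^{m_j})$. The second bound then follows from the chain rule and the inequalities $\tau^{1/2}|z_j|^{m_j-a}\leq\mu_j^a$ for $1\leq a\leq m_j$ and $\tau|z_j|^{2m_j-a}\leq\mu_j^a$ for $2\leq a\leq2m_j$.

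For $y$ in the chart, put $v=w-w(y)+2\operatorname{Im}\sum_j\phi_j(y)(\zeta_j-\zeta_j(y))$, so that $Z_jv=i(\phi_j-\phi_j(y))$. Define the box
\[
B_y=\{|\zeta_j-\zeta_j(y)|<c\,\delta_j(y)\ (j<n),\ |v|<c/\tau\},\qquad|B_y|\sim\tau^{-1}\prod_{j<n}\delta_j(y)^2.
\]
Its measure does not depend on the chart, up to constants. Rescale $B_y$ to unit size. By \eqref{eq:slow} and \eqref{eq:phi}, the fields $\delta_j(y)Z_j$, $\delta_j(y)\bar Z_j$, $T/\tau$ become a frame that is smooth uniformly in $y,\lambda,\tau$. A \emph{normalized derivative} $\cX$ is $\tau^{-a}\delta^\alpha$ times a product of $a$ factors $T$ and, for each $j$, of $\alpha_j$ factors $Z_j$ or $\bar Z_j$.

\begin{lem}\label{lem:basic}
Let $f$ be a smooth form of pure degree, supported in the chart, with $Tf=i\sigma f$ and $\sigma\sim\tau$. If $W=\delta^\alpha$, then
\[
\|W\bar Z_jf\|+\|W\delta_j^{-1}\iota_jf\|\lesssim\|WDf\|+\lambda\|Wf\|\qquad(j<n).
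\]
If $W=1$, then $\|Z_j\iota_jf\|$ obeys the same bound, and $f$ need not have pure degree.
\end{lem}

\begin{proof}
In $W$, replace $\delta_j$ by the comparable function
\[
\bigl(\lambda^2+\tau(|\zeta_j|^2+\Gamma^2\tau^{-1/m_j})^{m_j-1}\bigr)^{-1/2},
\]
where $\Gamma$ is a large constant. Then $|\partial_j\log W|\lesssim(\Gamma\delta_j)^{-1}$ and $|\partial_j\bar\partial_k\log W|\lesssim(\Gamma^2\delta_j\delta_k)^{-1}$, uniformly in $\Gamma$.

The operator $W\dbb W^{-1}$ is the $\bar\partial$ operator in $\zeta$ with weight $\varphi=2(\sigma\phi-\log W)$. The Morrey--Kohn--H\"ormander inequality \cite[\S3.1]{Ho} holds for any hermitian metric, with constants independent of the weight. It bounds a positive multiple of the squared norm of the antiholomorphic derivatives, plus the form $(\varphi_{j\bar k})$ evaluated on the contractions, by the squared graph norm of $\bar\partial$ and its adjoint. We apply it to $Wf$. The adjoint of $W\dbb W^{-1}$ maps $Wf$ to $W\dbb^*f-2\sum_j(\partial_jW)\iota_jf$, and $\dbb f$ and $\dbb^*f$ have different degrees. Hence, by \eqref{eq:phi},
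\[
\sum_j\bigl(\|W\bar Z_jf\|+\tau^{1/2}\||z_j|^{m_j-1}W\iota_jf\|\bigr)\lesssim\|WDf\|+\|Wf\|+\Gamma^{-1}\sum_j\|W\delta_j^{-1}\iota_jf\|.
\]
For $g=W\iota_jf$, integration by parts gives
\[
\|Z_jg\|\lesssim\|\bar Z_jg\|+\tau^{1/2}\||z_j|^{m_j-1}g\|+\|g\|.
\]
The operator $-\partial_\zeta\partial_{\bar\zeta}+|\zeta|^{2m_j-2}$ on $\C$ has a positive lower bound. By rescaling and the diamagnetic inequality,
\[
\tau^{1/(2m_j)}\|g\|\lesssim\|Z_jg\|+\|\bar Z_jg\|+\tau^{1/2}\||z_j|^{m_j-1}g\|.
\]
Combine the three inequalities and absorb the terms with the factor $\Gamma^{-1}$. The last assertion of the lemma follows because $D^2$ preserves degrees.
\end{proof}

The operator $\boxb-T^2$ is elliptic, so $L^2$ has an orthonormal basis of smooth joint eigenforms of $D$ and the $T_j$. Let $\cV$ be the spectral subspace where $|D|\leq4\lambda$ and $\tau/4\leq\sigma\leq4\tau$. If $\tau=\lambda$, we replace the second condition by $|\sigma|\leq4\lambda$.

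\begin{lem}\label{lem:reg}
For $f\in\cV$, every normalized derivative $\cX$ and every $k<n$, the function
\[
|\cX f|+\lambda^{-1}|\cX\bar Z_kf|+(\lambda\delta_k)^{-1}|\cX\iota_kf|
\]
has $L^2$ norm $\lesssim\|f\|$ on the chart, and its value at $y$ is $\lesssim|B_y|^{-1/2}\|f\|$.
\end{lem}

\begin{proof}
The pointwise bound follows from the $L^2$ bounds by Sobolev embedding on $B_y$. If $\tau=\lambda$, then $\delta_j\sim1/\lambda$ and the $L^2$ bounds follow from ellipticity. Otherwise, by orthogonality, we may assume that $f$ has pure degree and $Tf=i\sigma f$. Set
\begin{align*}
N_a(f)&=\sum_{|\alpha|\leq a}\|\delta^\alpha\bar Z^\alpha f\|,\\
M_a(f)&=N_a(f)+\lambda^{-1}\sum_{|\alpha|\leq a}\sum_j\bigl(\|\delta^\alpha\bar Z_j\bar Z^\alpha f\|+\|\delta^\alpha\delta_j^{-1}\iota_j\bar Z^\alpha f\|\bigr).
\end{align*}
Clearly $N_{a+1}\lesssim M_a$. By \eqref{eq:D}, $[\bar Z^\alpha,D]f$ is a sum of terms of two kinds. Those of the first kind are bounded multiples of $\bar Z_j\bar Z^{\alpha'}f$ or $\bar Z^{\alpha'}f$, with $\alpha'<\alpha$. Those of the second kind are multiples of $\sigma(\bar\partial^{\alpha-\alpha'}\phi_j)\iota_j\bar Z^{\alpha'}f$, with $\alpha'<\alpha$. Apply Lemma \ref{lem:basic} to $\bar Z^\alpha f$ times a torus-invariant cutoff. In view of \eqref{eq:phi}, we get
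\[
M_a(f)\lesssim N_a(f)+\lambda^{-1}N_a(Df)+M_{a-1}(f),
\]
with a slightly larger chart on the right and $M_{-1}=0$. Since $D/\lambda$ is bounded on $\cV$, induction gives $M_a(f)\lesssim\|f\|$ for all $a$.

It remains to pass from $\bar Z^\alpha$ to general derivatives. On a rescaled polydisc of radii $c\delta_j(y)$, the operators $\delta_j(y)\bar Z_j$ form, in the gauge given by $v$, a Cauchy--Riemann system with uniformly smooth lower order terms. Apply the interior estimates for this system, and sum over a covering by such polydiscs with bounded overlap.
\end{proof}

\section{Angular momentum and a Plancherel-type estimate}\label{s:momentum}

In this section and the next we fix $y\in M$. After permuting the coordinates, we may assume that $y$ lies in the $n$th chart. For $1\leq j\leq n$ put $a_j=\delta_j(y)$ and $r_j=|y_j|$, and define $\rho_j>0$ and $P_j$ by
\[
\tau\rho_j(r_j+\rho_j)^{2m_j-2}=1/a_j,\qquad P_j=(r_j+\rho_j)/a_j.
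\]
One may think of $\rho_j$ as the radius of gyration of a charged particle in the $z_j$-plane. Directly from the definitions,
\begin{equation}\label{eq:P}
a_j\lesssim\rho_j\lesssim1,\qquad1\lesssim P_j\lesssim\lambda+\tau^{1/2}\sim P_n,\qquad\tau\pi_j(y)\leq P_jr_j/\rho_j,
\end{equation}
and the last two quantities are comparable when $r_j\geq\rho_j$.

For large $L$, let the \emph{window} $\cW_L$ be the set of $\ell\in\R^n$ such that $\sigma\sim\tau$ and
\[
|\ell_j-\sigma m_j\pi_j(y)|\lesssim L^2P_j\qquad(j<n).
\]
The same inequality then holds for $j=n$, because $\sum_j\pi_j=1$. The precise constants in this definition will not matter.

\begin{lem}\label{lem:radial}
Let $1\leq j\leq n$ and $\ell\in\cW_L$. On the set where $\bigl||z_j|-r_j\bigr|\geq L^3\rho_j$,
\begin{equation}\label{eq:far}
|\ell_j-\sigma m_j\pi_j|\gtrsim\tau|\pi_j-\pi_j(y)|\gtrsim L^3(P_j+|z_j|/\delta_j).
\end{equation}
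If $f\in\cV$ has all its momenta in $\cW_L$, then its $L^2$ norm on this set is $O(L^{-N}\|f\|)$ for every $N$.
\end{lem}

\begin{proof}
On this set $\kappa=(|z_j|+r_j)/(r_j+\rho_j)\gtrsim1$, and
\[
\tau|\pi_j-\pi_j(y)|\sim\kappa^{2m_j-1}P_j\,\bigl||z_j|-r_j\bigr|/\rho_j.
\]
Since $\tau(r_j+\rho_j)^{2m_j-2}\lesssim a_j^{-2}$, we also have $|z_j|/\delta_j\lesssim\kappa^{m_j}P_j$. This proves \eqref{eq:far}.

Next, we claim that $\|(1+|z_j|/\delta_j)^{-N}V_j^Nf\|\lesssim\|f\|$. In the charts other than the $j$th, this follows from \eqref{eq:V} and Lemma \ref{lem:reg}. In the $j$th chart use in addition $\sum_iV_i/m_i=0$ and $1/\delta_i\lesssim1/\delta_j$. If $f$ has momentum $\ell$, then $V_j$ multiplies its components by $i(\ell_j-\sigma m_j\pi_j+O(1))$. So \eqref{eq:far} gives the conclusion for such $f$, and the general case follows by orthogonality.
\end{proof}

We say that $F$ has \emph{scale} $R\geq1$ if it is supported in $\{1/4\leq|x|\leq4\}$ and $\|F^{(k)}\|_2\leq C_kR^k$ for all $k\geq0$. Let $\Delta=\beta(-iT/\tau)$, where $\beta$ is a fixed smooth function supported in $(1/4,4)$, or in $(-4,4)$ if $\tau=\lambda$. Given a normalized derivative $\cX$, let $K_y$ be the form that represents a component of the functional $f\mapsto\cX F(D/\lambda)\Delta f(y)$. Then $K_y\in\cV$. Since $\|F\|_\infty\lesssim R^{1/2}$, Lemma \ref{lem:reg} gives
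\begin{equation}\label{eq:sup}
\|K_y\|\lesssim R^{1/2}|B_y|^{-1/2},\qquad|K_y(x)|\lesssim R^{1/2}|B_x|^{-1/2}|B_y|^{-1/2}.
\end{equation}
The first bound can be improved. Put $\varrho=\min_{j<n}\rho_j/a_j$.

\begin{prp}\label{prp:plancherel}
If $\cX=1$, then $\|K_y\|^2\lesssim|B_y|^{-1}R/\min\{R,\varrho\}$.
\end{prp}

\begin{proof}
We use the following form of the $L^\infty$ estimate for quasimodes \cite{KTZ}. On the unit ball of $\R^N$, let
\[
\mathcal P=\sum g^{ab}(-ih\partial_a-A_a)(-ih\partial_b-A_b)-E
\]
be uniformly elliptic, with real coefficients in a bounded subset of $C^\infty$ and with $E\sim1$. If $u$ and $h^{-1}\mathcal Pu$ are bounded in all semiclassical Sobolev norms, then $|u(0)|\lesssim h^{-(N-1)/2}$. (The fibre gradient of the symbol does not vanish on the characteristic set. High frequencies are handled by ellipticity and Sobolev embedding.)

By \eqref{eq:sup} we may assume that $\varrho$ is large. If $\mu_j(y)\geq\lambda$, then $\rho_j\sim a_j$. Hence $a_j\sim1/\lambda$ for all $j<n$. Put $\rho=\varrho/\lambda\sim\min_{j<n}\rho_j$ and $h=1/\varrho$. On the ball $|\zeta-\zeta(y)|\leq c\rho$ we have $\tau(r_j+\rho)^{2m_j-2}\lesssim\lambda/\rho$. The computation that gave \eqref{eq:phi} now gives
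\[
\tau|\partial^\alpha\phi|\lesssim\lambda\rho^{1-|\alpha|}\quad(|\alpha|\geq2),\qquad\delta_j\sim1/\lambda.
\]
Fix $\sigma$, rescale the ball to unit size, and use the gauge given by $v$. Then $\lambda^{-2}\boxb-E$ becomes a scalar operator $\mathcal P$ as above, with $N=d-1$, plus $h$ times a first order semiclassical matrix operator.

Let $f\in\cV$ satisfy $Tf=i\sigma f$, and let its spectrum for $D/\lambda$ lie in an interval of length $h$ that meets $\{1/4\leq|x|\leq4\}$. By Lemma \ref{lem:reg} the quasimode estimate applies to the components of $f$, and it gives $|f(y)|^2\lesssim h\lambda^{d-1}\|f\|^2$. There are $O(\tau)$ values of $\sigma$, and $\tau\lambda^{d-1}\sim|B_y|^{-1}$. Hence, with $R_1=\min\{R,\varrho\}$,
\[
\|K_y\|^2\lesssim|B_y|^{-1}R_1^{-1}\sum_I\sup_I|F|^2,
\]
where $I$ runs over a partition of $\R$ into intervals of length $1/R_1$. The sum is at most a constant times $R\|F\|_2^2+R^{-1}\|F'\|_2^2\lesssim R$.
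\end{proof}

\section{Localization of the kernels}\label{s:local}

We first define a maximal operator. In the $n$th chart use the coordinates $z_1,\dots,z_{n-1},\arg z_n$. For a set $J\ni n$ of indices, compose the Hardy--Littlewood maximal operators in the following variables, listed from the outermost to the innermost:
\begin{itemize}
\item along the flows of $T_j-\dfrac{m_j\pi_j}{m_n(1-\sum_{i\in J\setminus\{n\}}\pi_i)}\,T_n$, for $j\in J\setminus\{n\}$;
\item along the flow of $T_n$;
\item in $|z_j|$, for the measure $r\,dr$, if $j\in J\setminus\{n\}$, and in $z_j\in\C$ if $j\notin J$.
\end{itemize}
Let $\cM$ be the sum of these compositions over all charts and all $J$, plus the Riemannian maximal operator of $M$. The flows preserve the measure. Hence, by the Fefferman--Stein inequality \cite{FS} and transference \cite{CW}, the operator $\cM_\theta f=(\cM|f|^\theta)^{1/\theta}$ satisfies
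\begin{equation}\label{eq:FS}
\Bigl\|\Bigl(\sum_i|\cM_\theta f_i|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_i|f_i|^2\Bigr)^{1/2}\Bigr\|_p\qquad\text{if }1\leq\theta<\min\{p,2\},\ p<\infty.
\end{equation}

\begin{prp}\label{prp:local}
Let $\epsilon>0$. For all large $L\geq R^\epsilon$ there are a set $S_L\subseteq M$ and a number $\vol_L$, independent of $F$ and $\cX$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\int_{S_L}|f|\lesssim\vol_L\,\cM f(y)$ and
\[
\vol_L\lesssim L^C|B_y|\,R^{d-1}\min\{R,\varrho\}.
\]
Moreover $|B_x|\gtrsim L^{-C}|B_y|$ for $x\in S_L$, and $S_L=M$ for all sufficiently large $L$. The exponent $C$ depends only on $M$.
\item[(ii)] $\|K_y\|_{L^2(M\setminus S_L)}\lesssim_NL^{-N}|B_y|^{-1/2}$ for every $N$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix $N$. We may assume that $L$ is large in terms of $N$, since otherwise (ii) follows from \eqref{eq:sup}. Call a form \emph{negligible} if its norm is $O(L^{-N}|B_y|^{-1/2})$. Fixed powers of $R$ are harmless, because $R\leq L^{1/\epsilon}$. Below, the exponents $C$ depend only on $M$, and $C'$ may depend on $\cX$ too.

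\emph{Step 1: a smooth source.} In the rescaled box $B_y$, mollify the functional $f\mapsto\cX f(y)$ at scale $1/L$, using a mollifier with many vanishing moments. By Taylor's formula and Lemma \ref{lem:reg}, $K_y$ differs by a negligible form from $\bar F(D/\lambda)\Delta g_0$. Here $g_0$ is supported in $B_y$, and its normalized derivatives of order $k$ have norm $\lesssim L^{C'+k}|B_y|^{-1/2}$.

\emph{Step 2: CR weights.} If $\Psi$ is a CR function, then by \eqref{eq:D}
\[
[D,\Psi]=-\sum_j(Z_j\Psi)\iota_j,
\]
and this operator commutes with $\Psi$. Let $\mathcal R=(D\pm i\lambda)^{-1}$. The $k$-fold commutator of $\Psi$ with $\mathcal R$ is then $k!\,\mathcal R([D,\Psi]\mathcal R)^k$. Suppose that
\begin{equation}\label{eq:hyp}
\|[D,\Psi]\mathcal R\|\lesssim L^C,\qquad\|\Psi^kg\|\lesssim L^{Ck+C'}|B_y|^{-1/2}\quad(k\geq0).
\end{equation}
The $k$-fold commutators of $\Psi$ with $A=(1+D^2/\lambda^2)^{-1}$ and with $AD/\lambda$ are then $O(L^{Ck})$. By Duhamel's formula, the one with $e^{itA}$ is $O((1+|t|)^kL^{Ck})$. We can write $\bar F(D/\lambda)=G_1(A)+(AD/\lambda)G_2(A)$, where $\int(1+|t|)^k|\hat G_i(t)|\,dt\lesssim R^{k+1}$. Fourier inversion, used as in \cite[\S6]{Ma}, gives
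\begin{equation}\label{eq:weighted}
\|\Psi^k\bar F(D/\lambda)g\|\lesssim R^{k+1}L^{Ck+C'}|B_y|^{-1/2}.
\end{equation}
So $\bar F(D/\lambda)g$ is negligible on $\{|\Psi|\geq RL^{C+1}\}$.

\emph{Step 3: the case $\tau\leq L^{20m}\lambda$.} Take $\Psi=\lambda(z_j-y_j)$ for $1\leq j\leq n$, and $g=\Delta g_0$. The form $g$ is an average of translates of $g_0$ along the flow of $T$, with a Schwartz density of width $1/\tau$. Hence \eqref{eq:hyp} holds. Let $S_L$ be the Riemannian ball with centre $y$ and radius $L^CR/\lambda$, and let $\vol_L$ be its measure. Then (ii) holds. So does (i), since $L^{-C}\lambda^{-d}\lesssim|B_x|\lesssim\lambda^{-d}$ for all $x$, and $\varrho\gtrsim L^{-C}\lambda$.

From now on $\tau>L^{20m}\lambda$, so that $\rho_j\lesssim L^{-5}$ for all $j$. Let
\[
J=\{j:r_j\geq L^4\rho_j\}.
\]
Then $n\in J$. Put $\hat\pi_j=\pi_j(y)$ for $j\in J\setminus\{n\}$, $\hat\pi_j=0$ for $j\notin J$, and $\hat\pi_n=1-\sum_{j<n}\hat\pi_j$. By \eqref{eq:P},
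\begin{equation}\label{eq:hat}
\tau|\hat\pi_j-\pi_j(y)|\lesssim L^4P_j\qquad(1\leq j\leq n).
\end{equation}
We use the $n$ CR functions
\begin{gather*}
\Psi_j=(z_j-y_j)/a_j\quad(j\notin J),\qquad\Psi_j=P_j\log(z_j/y_j)\quad(j\in J\setminus\{n\}),\\
\Psi_n=\tau\sum_{j\in J}m_j\hat\pi_j\log(z_j/y_j).
\end{gather*}
They are defined on the covering $\tilde M$ of $M\setminus\bigcup_{j\in J}\{z_j=0\}$ on which $t_j=\arg(z_j/y_j)$ is real-valued for $j\in J$. They vanish at a fixed lift of $y$.

\emph{Step 4: the operator on $\tilde M$.} On $\tilde M$ the momenta range over $\R^J\times\Z^{J^c}$, and we only use those in $\cW_L$. For these, $\ell_j\gtrsim L^4$ whenever $j\in J$. Let $D^\ell$ be $D$ acting on smooth forms of momentum $\ell$ that vanish near $\{z_j=0\}$ for $j\in J$. Lemma \ref{lem:basic} applies to these forms with the same proof. By \eqref{eq:V} they satisfy the Hardy inequality
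\[
\|f/z_j\|\lesssim L^{-4}\|Df\|+C_\tau\|f\|\qquad(j\in J).
\]
If $\ell$ is integral, these forms are a core for the usual operator, because smooth forms of momentum $\ell$ vanish on $\{z_j=0\}$. Multiplication by a phase identifies $D^{\ell'}$ with $D^\ell+O(\sum_{j\in J}|\ell_j'-\ell_j|/|z_j|)$. By the Kato--Rellich theorem, $D^\ell$ is therefore essentially self-adjoint for all $\ell$ in the window, and its resolvent depends analytically on the real momenta.

We let $D$ act on $\tilde M$ as the direct integral of these operators. The commutator identities of Step 2 remain valid. Indeed $t_j$ acts by differentiation in $\ell_j$, and $\log|z_j|$ can be approximated by truncations thanks to the Hardy inequality. Multiplication by $z_j$, $j\notin J$, shifts the momentum by one unit. This happens boundedly many times, so we stay in the window.

\emph{Step 5: the first condition in \eqref{eq:hyp}.} Use a torus-invariant partition of unity, and work in the $k$th chart. Let $f$ have momentum $\ell\in\cW_L$, and let $j\neq k$. By Lemma \ref{lem:basic} and \eqref{eq:V}, each component $g$ of $\iota_jf$ satisfies
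\[
\|U_jg\|\lesssim\|Df\|+\lambda\|f\|,\qquad U_j=\frac1{\delta_j}+\frac{|\ell_j'-\sigma m_j\pi_j|}{|z_j|},
\]
for some $\ell_j'=\ell_j+O(1)$. It suffices to show that $|Z_j\Psi_i|\lesssim L^CU_j$. We claim that
\begin{align}
1/a_j+\tau\pi_j/|z_j|&\lesssim L^CU_j&&(j\notin J),\label{eq:U1}\\
(P_j+\tau|\pi_j-\hat\pi_j|)/|z_j|&\lesssim L^CU_j&&(j\in J).\label{eq:U2}
\end{align}

Let $j\notin J$. Then $\tau r_j^{2m_j-1}\leq L^4/a_j$. If $X=\tau^{1/2}r_j^{m_j-1}$ exceeds $\lambda+\tau^{1/(2m_j)}$, this gives $\tau^{1/2}r_j^{m_j}\leq2L^4$, whence $X\leq2L^4\tau^{1/(2m_j)}$. In any case $1/a_j\lesssim L^4(\lambda+\tau^{1/(2m_j)})\leq L^4U_j$. The term $\tau\pi_j/|z_j|$ is $\lesssim L^C/a_j$ where $|z_j|\leq L^5\rho_j$. Elsewhere it is $\lesssim U_j$, by \eqref{eq:far}. This proves \eqref{eq:U1}.

Let $j\in J$. Where $|z_j|\geq r_j/2$ we have $U_j\gtrsim1/a_j\gtrsim P_j/|z_j|$. Elsewhere $U_j\gtrsim P_j/|z_j|$, by \eqref{eq:far}. By \eqref{eq:hat} and the definition of the window,
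\[
\tau|\pi_j-\hat\pi_j|\lesssim|\ell_j'-\sigma m_j\pi_j|+L^4P_j.
\]
This proves \eqref{eq:U2}.

Now $\sum_jm_j\pi_j\,d\log z_j$ vanishes on $T^{1,0}M$, and $\sum_j(\hat\pi_j-\pi_j)=0$. In the coordinates of the $k$th chart this yields
\begin{equation}\label{eq:dPsi}
Z_j\Psi_n=\tau m_j(\hat\pi_j-\pi_j)/\zeta_j,
\end{equation}
which is $O(L^CU_j)$ by the claim. For the other $\Psi_i$, write $z_i=\zeta_iz_k^{m_k/m_i}$, with $\zeta_k=1$. The derivative of $\zeta_i$ contributes only when $i=j$, and is covered by the claim. Since $|Z_j\log z_k|\lesssim|z_j|^{2m_j-1}$, the derivative of the other factor contributes at most $C(\lambda+\tau^{1/2})|z_j|^{2m_j-1}\lesssim U_j$.

\emph{Step 6: the second condition in \eqref{eq:hyp}.} For $j<n$ let $Y_j=T_j-m_j\pi_j(y)T$. Put
\[
\Theta=\prod_{j<n}\eta\bigl(-iY_j/(L^2P_j)\bigr),
\]
where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$. We have $Y_jv=2\operatorname{Re}(\phi_j(y)(\zeta_j-\zeta_j(y)))$, and $Y_j$ rotates $\zeta_j$ and fixes the other $\zeta_i$. So in the rescaled box $Y_j$ has affine coefficients of size $O(P_j)$. Hence $\|Y_j^kg_0\|\lesssim(LP_j)^kL^{C'}|B_y|^{-1/2}$, and we may replace $g_0$ by $\Theta g_0$ with a negligible error.

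Lift $g_0$ to the sheet of $\tilde M$ that contains $y$, and let $g=\Theta\Delta g_0$. Its momenta lie in $\cW_L$. On $B_y$ we have $|Z_j\Psi_i|\lesssim L^C/a_j$. For $i=n$ this follows from \eqref{eq:dPsi}, \eqref{eq:hat}, the bound $\tau r_j^{2m_j-1}\leq L^4/a_j$ for $j\notin J$, and the bound $\tau|\pi_j-\pi_j(y)|\lesssim P_j$ on $B_y$. For $i<n$ it follows as in Step 5. Since also $|T\Psi_i|\lesssim\tau$, we get $|\Psi_i|\lesssim L^C$ on $B_y$.

Along the orbits of $B_y$ under the rotations,
\[
|T\Psi_i|\lesssim\tau,\qquad|Y_j\Psi_i|\lesssim L^4P_j.
\]
For $i=n$ the second bound is \eqref{eq:hat}. For $i<n$ it follows from $P_i\pi_j(y)\lesssim(\lambda+\tau^{1/2})\pi_j(y)\lesssim P_j$. The form $g$ is an average of translates of $g_0$ along the flows of $T$ and the $Y_j$, with Schwartz densities of widths $1/\tau$ and $1/(L^2P_j)$. So \eqref{eq:hyp} holds.

\emph{Step 7: the set $S_L$.} By Poisson summation, the form $\bar F(D/\lambda)\Theta\Delta g_0$ on $M$ is the sum over the sheets of the form $\bar F(D/\lambda)g$ on $\tilde M$. Put $|\Psi|=\max_i|\Psi_i|$. Since $|t_j|\lesssim|\Psi|$ for $j\in J$, a point of $M$ has $O((1+u)^n)$ lifts with $|\Psi|\leq u$. By the Cauchy--Schwarz inequality and \eqref{eq:weighted}, the region $|\Psi|\geq RL^{C+1}$ contributes a negligible form. By Lemma \ref{lem:radial}, we may also discard the region where $\bigl||z_j|-r_j\bigr|\geq L^3\rho_j$ for some $j$.

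Let $S_L$ be what remains. Then (ii) holds. On $S_L$ we have $|z_n|\sim1$ and $1/\delta_j\lesssim L^C/a_j$, whence $|B_x|\gtrsim L^{-C}|B_y|$. Put $b_j=\min\{Ra_j,\rho_j\}$. Each point of $S_L$ has a lift that satisfies
\begin{gather*}
|z_j-y_j|\lesssim L^Cb_j\quad(j\notin J),\qquad\Bigl|\sum_{j\in J}m_j\hat\pi_jt_j\Bigr|\lesssim L^CR/\tau,\\
\bigl||z_j|-r_j\bigr|\lesssim L^Cb_j,\quad|z_j|\sim r_j,\quad|t_j|\lesssim L^CR/P_j\qquad(j\in J\setminus\{n\}).
\end{gather*}
Let $\vol_L$ be the measure of this subset of $\tilde M$. An average over it is an iterated average of the kind used to define $\cM$. Since $r_j/P_j\sim a_j$ for $j\in J$,
\[
\vol_L\lesssim L^C\,\frac R\tau\prod_{j<n}Ra_jb_j\lesssim L^C|B_y|\,R^{d-1}\min\{R,\varrho\}.
\]
This proves (i).
\end{proof}

\begin{cor}\label{cor:max}
The following bounds are uniform in $\lambda,\tau,y$.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is $\theta\in(1,2)$ such that, if $F$ has scale $R$,
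\[
|F(D/\lambda)\Delta f(y)|\lesssim R^{d/2+\epsilon}\cM_\theta f(y).
\]
\item[(ii)] Let $K$ be a bounded linear combination of finitely many forms $K_y$ with $R=1$, and let $\|K\|\lesssim\gamma|B_y|^{-1/2}$, where $\gamma\lesssim1$. For every $\theta\in(1,2)$,
\[
|\langle f,K\rangle|\lesssim\gamma^{1/\theta'}\cM_\theta f(y).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $L$ run over the dyadic multiples of $L_0=CR^{\epsilon_0}$, where $\epsilon_0>0$ is small. Let $E_L$ be $S_L$ minus the union of the preceding sets. These sets partition $M$. By H\"older's inequality,
\[
\int_{E_L}|K||f|\lesssim\bigl(\vol_L^{1/2}\|K\|_{L^2(E_L)}\bigr)^{2/\theta'}\bigl(\vol_L\|K\|_{L^\infty(E_L)}\bigr)^{1-2/\theta'}\cM_\theta f(y).
\]
By \eqref{eq:sup} and Proposition \ref{prp:local}(i), the second bracket is $\lesssim(LR)^C$. For $L>L_0$ the first bracket is $O(L^{-N})$ for all $N$.

In case (i), the first bracket for $L=L_0$ is $\lesssim L_0^CR^{d/2}$, by Propositions \ref{prp:plancherel} and \ref{prp:local}(i). Take $\epsilon_0$ small and $\theta$ close to $2$, and sum over $L$. In case (ii) the first bracket is $\lesssim\min\{L^C\gamma,L^{-N}\}\lesssim\gamma^{1/2}L^{(C-N)/2}$, and we sum again.
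\end{proof}

\section{Littlewood--Paley theory and the multiplier theorem}\label{s:LP}

To sum over $\lambda$ we need cancellation. The next lemma shows that on $\cV$ the operator $D$ essentially differentiates only in the variables with $\mu_j\lesssim\lambda$. We work in the $n$th chart. For $I\subseteq\{1,\dots,n-1\}$, let $\Pi_I$ be the pointwise orthogonal projection onto $\bigcap_{k\in I}\ker\iota_k$. It is smooth, and
\[
\Pi_Ie_k=0\quad(k\in I),\qquad|\xi-\Pi_I\xi|\lesssim\sum_{k\in I}|\iota_k\xi|.
\]
Define the function
\[
\gamma=\lambda^{-1}+\sum_{j<n}\min\{\lambda/\mu_j,\mu_j/\lambda\}.
\]

\begin{lem}\label{lem:cancel}
Suppose that $\mu_k(y)\gtrsim\lambda$ for $k\in I$, and that $\mu_j(y)\lesssim\lambda$ for $j\notin I$, $j<n$. Then, for $f\in\cV$,
\[
\lambda^{-1}\Bigl|Df(y)-\Pi_I\sum_{j\notin I}D_jf(y)\Bigr|\lesssim\gamma(y)^c\,|B_y|^{-1/2}\|f\|.
\]
\end{lem}

\begin{proof}
Let $\|f\|=1$, and write $\gamma=\gamma(y)$. By Lemma \ref{lem:reg} applied to $Df/\lambda$, the form $\lambda^{-1}(Df-\Pi_IDf)$ satisfies the stated bound. So does $\lambda^{-1}bf$. By \eqref{eq:D} it remains to estimate
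\[
u=\lambda^{-1}\Pi_I\sum_{k\in I}Z_k\iota_kf=\lambda^{-1}\Pi_I\Bigl(\sum_{j\notin I}D_jf+bf-Df\Bigr).
\]
By the first expression and Lemma \ref{lem:reg}, all normalized derivatives of $u$ are bounded in $L^2$.

Let $1\leq\kappa\leq\lambda^{1/2}$, and let $W=\prod_{j<n}\eta(|\zeta_j-\zeta_j(y)|/(\kappa a_j))$, where $\eta$ is a real cutoff equal to $1$ on $[0,c]$ and with small support. We claim that
\begin{equation}\label{eq:dW}
\delta_k|\bar Z_kW|\lesssim\kappa^{-1/m}\qquad(k\in I).
\end{equation}
Indeed, on the support of $\bar Z_kW$ there are two possibilities. If $|\zeta_k|\geq|\zeta_k(y)|/2$, then $\delta_k\lesssim a_k$. Otherwise $r_k\lesssim\kappa a_k$, which forces $1/a_k\lesssim\kappa^{1-1/m_k}\tau^{1/(2m_k)}\leq\kappa^{1-1/m_k}/\delta_k$. In both cases \eqref{eq:dW} follows.

By \eqref{eq:slow}, on the support of $W$ we have $\lambda\delta_k\lesssim\kappa^m\gamma$ for $k\in I$, and $\mu_j/\lambda\lesssim\kappa^m\gamma$ for $j\notin I$. Apply $\delta_k\bar Z_k$, $k\in I$, to the second expression for $u$, and move $\bar Z_k$ next to $f$ or $Df$. By Lemma \ref{lem:reg} and \eqref{eq:phi}, each resulting term is an $L^2$-bounded form times one of the functions $\lambda\delta_k$, $\delta_k/\delta_j$, $\mu_j/\lambda$, with $j\notin I$. Hence $\|W\delta_k\bar Z_ku\|\lesssim\kappa^C\gamma$.

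Now use the first expression for $u$ and integrate by parts:
\[
\|Wu\|^2\lesssim\sum_{k\in I}\|(\lambda\delta_k)^{-1}\iota_kf\|\bigl(\|\delta_k\bar Z_k(W^2u)\|+\|\delta_kW^2u\|\bigr)\lesssim\kappa^C\gamma+\kappa^{-1/m}.
\]
Take $\kappa\sim\gamma^{-c}$ with $c$ small. Then the norm of $u$ on a fixed contraction of $B_y$ is at most a constant times a positive power of $\gamma$. Interpolating with the bounds for the normalized derivatives gives the pointwise estimate.
\end{proof}

Choose real functions $\psi,\beta_0,\beta_1\in C_c^\infty(\R)$, supported in $\{1/2\leq|x|\leq2\}$, $[-2,2]$ and $[1/2,2]$ respectively, such that
\[
\sum_{k\in\Z}\psi(2^{-k}x)^2=1\quad(x\neq0),\qquad\beta_0(x)^2+\sum_{k\geq1}\beta_1(2^{-k}x)^2=1\quad(x\geq-1).
\]
From now on $\lambda_0\leq\lambda\leq\tau$ are dyadic, and $\lambda_0\geq n$ is a large constant. Put $\Delta_{\lambda,\lambda}=\beta_0(-iT/\lambda)$, and $\Delta_{\lambda,\tau}=\beta_1(-iT/\tau)$ for $\tau>\lambda$. Let $\tilde\Delta_{\lambda,\tau}$ be defined by slightly larger cutoffs, so that $\tilde\Delta_{\lambda,\tau}\Delta_{\lambda,\tau}=\Delta_{\lambda,\tau}$. Finally set
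\[
Q_{\lambda,\tau}=\psi(D/\lambda)\Delta_{\lambda,\tau}.
\]

\begin{prp}\label{prp:LP}
For $1<p<\infty$,
\[
\Bigl\|\sum_{\lambda,\tau}Q_{\lambda,\tau}g_{\lambda,\tau}\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_{\lambda,\tau}|g_{\lambda,\tau}|^2\Bigr)^{1/2}\Bigr\|_p,\qquad\Bigl\|\Bigl(\sum_{\lambda,\tau}|Q_{\lambda,\tau}f|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\|f\|_p.
\]
\end{prp}

\begin{proof}
The second estimate is dual to the first. Fix $1<\theta<\min\{p,2\}$. Let $\chi$ belong to a fine smooth partition of unity on $M$, and suppose that it is supported in the $n$th chart.

Let first $\tau>\lambda$. Write $Q_{\lambda,\tau}g=\lambda^{-1}Df$, where $f=\psi_1(D/\lambda)\Delta_{\lambda,\tau}g$ and $\psi_1(x)=\psi(x)/x$. With $\eta$ a cutoff equal to $1$ near $0$, put
\[
\eta_j=\eta\bigl(\lambda^{-2}(\tau^{1/m_j}+\tau|\zeta_j|^{2m_j-2})\bigr),\qquad\chi_I=\chi\prod_{k\in I}(1-\eta_k)\prod_{j\notin I}\eta_j.
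\]
Then $\sum_I\chi_I=\chi$, and Lemma \ref{lem:cancel} applies on the support of $\chi_I$. By Corollary \ref{cor:max}(ii),
\[
\chi\,Q_{\lambda,\tau}g=\sum_I\sum_{j\notin I}\lambda^{-1}\chi_I\Pi_ID_jf+O(\gamma^c\cM_\theta g).
\]
In the main terms, move the derivatives to the left. The derivatives of $\eta_j$ of order $a$ are $O(\lambda^a)$ and are supported where $\gamma\sim1$. Moreover $\delta_j\sim1/\lambda$ on the support of $\eta_j$. Using Corollary \ref{cor:max}(ii) again, we obtain
\begin{equation}\label{eq:decomp}
\chi\,Q_{\lambda,\tau}g=\sum_X\lambda^{-1}Xu_X+E,\qquad|u_X|+\lambda^{-2}|X^2u_X|\lesssim\cM_\theta g,\quad|E|\lesssim\gamma^c\cM_\theta g,
\end{equation}
where $X$ runs over the real and imaginary parts of the $Z_j$. For $\tau=\lambda$ the same decomposition follows directly from \eqref{eq:D}, with $\gamma=1/\lambda$.

Choose coordinates near the support of $\chi$ in which $X$ is a coordinate field. Let $\varphi_1\in C_c^\infty(\R)$ be even with integral $1$. Let $\varphi_0$ be the compactly supported primitive of the Dirac mass minus $\varphi_1$; it is odd. The identity $u'=\varphi_0*u''+\varphi_1'*u$ rescales to
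\[
\lambda^{-1}Xu=\Phi^0_\lambda(\lambda^{-2}X^2u)+\Phi^1_\lambda u,
\]
where $\Phi^0_\lambda$ and $\Phi^1_\lambda$ are convolutions along $X$ at scale $1/\lambda$. Their kernels have compact support, bounded variation and mean zero. Hence the sums $\sum_\lambda\pm\Phi^i_\lambda$ are uniformly bounded on $L^p$.

For $\tau>\lambda$ the operator $\tilde\Delta_\tau=\tilde\Delta_{\lambda,\tau}$ does not depend on $\lambda$. By transference, the sums $\sum_\tau\pm\tilde\Delta_\tau$ are uniformly bounded on $L^p$ too. Khintchine's inequality in the two parameters and duality give
\[
\Bigl\|\sum_{\lambda<\tau}\tilde\Delta_\tau\Phi^i_\lambda h_{\lambda,\tau}\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum|h_{\lambda,\tau}|^2\Bigr)^{1/2}\Bigr\|_p,\qquad\Bigl\|\sum_\tau\tilde\Delta_\tau h_\tau\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum|h_\tau|^2\Bigr)^{1/2}\Bigr\|_p.
\]
Write $Q_{\lambda,\tau}=\sum_\chi\tilde\Delta_\tau\chi\,Q_{\lambda,\tau}$ and insert \eqref{eq:decomp}. The first inequality and \eqref{eq:FS} control the main terms. For the errors, note that $\sum_\lambda\gamma^{2c}\lesssim1$ at each point and for each $\tau$. So the Cauchy--Schwarz inequality in $\lambda$, the second inequality and \eqref{eq:FS} control them. The terms with $\tau=\lambda$ are treated in the same way, without $\tilde\Delta_\tau$.
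\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\|F\|_{L^2_{s,\sloc}}=1$. By duality we may assume that $p\geq2$. We may also assume that $F(0)=0$: the projection onto $\ker\boxb$ is the identity minus the operator with multiplier $\mathbf 1_{(0,\infty)}$.

Next we reduce to forms whose momenta satisfy $\sigma\geq-n$. The spectral projections of $-iT$ onto half-lines are bounded on $L^p$, by the theorem of M.~Riesz. The pairing
\[
(f,g)\mapsto\int_Mf\wedge g\wedge dz_1\wedge\dots\wedge dz_n
\]
between degrees $q$ and $n-1-q$ is nondegenerate, and by Stokes' theorem $\dbb$ is its own transpose up to sign. The associated conjugate-linear star operator therefore intertwines $\boxb$ with the Kohn Laplacian in degree $n-1-q$, for the same metric and another invariant measure. It maps $\sigma$ to $-\sigma-\sum_j1/m_j$. This reduces the case $\sigma<0$ to the case $\sigma\geq-n$.

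For large $\sigma$, Lemma \ref{lem:basic} with $\lambda=1$ shows that $\boxb\gtrsim\sigma^{1/m}$ in positive degrees. The same bound holds for the nonzero eigenvalues on functions, since $\dbb$ commutes with $\boxb$. So, for $\sigma\geq-n$, the nonzero spectrum in a bounded interval is carried by a finite-dimensional space of smooth forms. Up to an operator of finite rank with a bounded kernel,
\[
F(\boxb)f=\sum_{\lambda,\tau}Q_{\lambda,\tau}\,G_\lambda(D/\lambda)\tilde\Delta_{\lambda,\tau}\,Q_{\lambda,\tau}f,\qquad G_\lambda(x)=F(\lambda^2x^2)\tilde\psi(x),
\]
where $\tilde\psi$ is a cutoff supported in $\{1/3\leq|x|\leq3\}$ and equal to $1$ on the support of $\psi$.

The $G_\lambda$ are bounded in $L^2_s(\R)$. Decompose their Fourier transforms dyadically and multiply by a slightly larger cutoff. This gives $G_\lambda=\sum_RR^{-s}G_{\lambda,R}$, where $R\geq1$ is dyadic and $G_{\lambda,R}$ has scale $R$, uniformly in $\lambda$. By Proposition \ref{prp:LP}, Corollary \ref{cor:max}(i) and \eqref{eq:FS},
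\[
\|F(\boxb)f\|_p\lesssim\|f\|_p+\sum_RR^{d/2+\epsilon-s}\Bigl\|\Bigl(\sum_{\lambda,\tau}|\cM_\theta Q_{\lambda,\tau}f|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\|f\|_p,
\]
provided that $\epsilon<s-d/2$.
\end{proof}

\section{Transplantation and the weak type endpoint}\label{s:weak}

We use the following consequence of \cite[Corollary 5.3 and Proposition 5.4]{Ma}. Let $\lambda_1,\dots,\lambda_{n-1}$ be the eigenvalues of the Levi form at a point of $M$. On $\R^{2n-1}$ consider the vector fields
\[
U_0=\partial_{u_0},\qquad U_k=\partial_{u_k}+2\lambda_ku_{n-1+k}\partial_{u_0},\qquad U_{n-1+k}=\partial_{u_{n-1+k}}-2\lambda_ku_k\partial_{u_0},
\]
where $1\leq k\leq n-1$. For each $J\subseteq\{1,\dots,n-1\}$ with $q$ elements, the operator
\[
\Box^J=-\frac14\sum_{k=1}^{2n-2}U_k^2-i\Bigl(\sum_{k\in J}\lambda_k-\sum_{k\notin J}\lambda_k\Bigr)U_0
\]
satisfies $\varsigma(\Box^J)\leq\varsigma(\boxb)$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
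The Levi form of $M$ is a positive multiple of the restriction of $\sum_jm_j^2|z_j|^{2m_j-2}|dz_j|^2$. Choose a point at which exactly $\nu$ coordinates vanish, all of them with $m_j>1$. There the Levi form has $\nu\geq1$ zero eigenvalues and $n-1-\nu\geq1$ positive ones.

By the assumption on $q$, we can choose $J$ so that it contains either none or all of the indices of the positive eigenvalues. Then $\Box^J=\Box_H+\opL_0$ on $H\times\R^{2\nu}$. Here $H$ is a Heisenberg group, $\Box_H$ is a Kohn Laplacian on functions on $H$ or its conjugate, and $\opL_0$ is a positive multiple of the nonnegative Euclidean Laplacian. The projection $S$ onto $\ker\Box_H$ is the Szeg\H{o} projection or its conjugate. Away from the origin its convolution kernel $K_S$ is smooth and nonzero, and is homogeneous of degree minus the homogeneous dimension of $H$. Hence
\begin{equation}\label{eq:szego}
|\{|K_S|>\alpha\}|=c/\alpha\qquad(\alpha>0).
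\end{equation}

Suppose that $\varsigma(\boxb)<\infty$. For some $s$ and all $F\in C_c^\infty((0,\infty))$, the weak type $(1,1)$ norm of $F(\Box_H+\opL_0)$ is then $\lesssim\|F\|_{L^2_{s,\sloc}}$. Conjugating by the dilations of $H$, we get the same bound for $F(t\Box_H+\opL_0)$, $t>0$. As $t\to\infty$ these operators converge strongly on $L^2$ to $S\otimes F(\opL_0)$, which therefore obeys the same bound.

Apply this operator to $f\otimes g$, where $g\in L^1\cap L^2(\R^{2\nu})$ and $f$ runs through an approximate identity on $H$. By Fatou's lemma and \eqref{eq:szego},
\[
c\,\|F(\opL_0)g\|_1=|\{|K_S\otimes F(\opL_0)g|>1\}|\lesssim\|F\|_{L^2_{s,\sloc}}\|g\|_1.
\]
Let $F$ run through smooth truncations of $x\mapsto x^i$, with bounded $L^2_{s,\sloc}$ norms. In the limit we find that $\opL_0^{\,i}$ is bounded on $L^1(\R^{2\nu})$. This is impossible, since its Fourier multiplier is discontinuous at the origin.
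\end{proof}

\end{document}
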